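\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise,noabbrev,nameinlink]{cleveref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=remark]{remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VR}[2]{\operatorname{VR}(#1;#2)}
\newcommand{\VRm}[2]{\operatorname{VR}^{\mathrm m}(#1;#2)}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\supp}{\operatorname{supp}}

\title{Hausmann's Theorem for Sub-Riemannian Manifolds}
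\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(M\) be a closed manifold with a Carnot--Carath\'eodory distance. When the
distance is Riemannian, Hausmann's theorem says that the Vietoris--Rips complex
\(\VR{M}{r}\) is homotopy equivalent to \(M\) for all small \(r\). We show that
this theorem does not extend to sub-Riemannian geometry. There is a smooth
bracket-generating distribution of rank two on a torus for which
\(H_2(\VR{M}{r})\) contains at least \(\log(1/r)\) independent spherical
classes at every small scale. Given \(K>1\), the example can be chosen so that
these classes survive to scale \(Kr\). Latschev's theorem for nearby metric
spaces therefore fails as well. The distribution is designed so that a short
horizontal loop winds equally around all the marked discs that it avoids, and
this common winding number defines a cocycle.

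We also prove two positive results. Hausmann's theorem holds for every closed
sub-Riemannian manifold of step two, and in particular for contact manifolds.
For equiregular manifolds of any step, it holds for persistent homology: in each
degree and for each \(K>1\), the classes that survive from a small scale \(r\)
to \(Kr\) form exactly the homology of \(M\).
\end{abstract}

\maketitle

\section{Introduction}

Vietoris--Rips complexes describe the shape of a metric space one scale at a
time. For a metric space \((X,d)\) and \(r>0\), we write \(\VR{X}{r}\) for the
simplicial complex formed by the finite subsets of \(X\) of diameter less than
\(r\). Hausmann proved that a closed Riemannian manifold \(M\) satisfies
\[
\VR{M}{r}\simeq M\qquad\text{for all sufficiently small } r>0
\]
\cite[Theorem~3.5]{hausmann}. Latschev proved that, at each such small scale,
the same holds for \(\VR{Y}{r}\) whenever \(Y\) is sufficiently close to \(M\)
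in the Gromov--Hausdorff distance~\cite{latschev}. These two theorems justify
the use of Vietoris--Rips complexes to recover a manifold from a sample.

Much subsequent work asks which other spaces satisfy Hausmann's theorem. Virk
gave a proof through the nerve theorem for geodesic spaces with a local
convexity property~\cite{virknerves}. Komendarczyk, Majhi, and Tran treated
spaces of curvature bounded above~\cite{kmt}, and Komendarczyk extended the
theorem to complete spaces whose small finite subsets have compatible Jung-type
centers~\cite{komendarczyk}. M\'emoli and Wang showed that the homotopy type
of the complex of a compact metric space changes only at critical values of the
diameter~\cite{memoliwang}. The question also has a geometric form. By a
theorem of Lim, M\'emoli, and Okutan, \(\VR{X}{r}\) has the homotopy type of the
open \(r/2\)-tube about \(X\) in any hyperconvex space containing
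it~\cite{lmo}. Hausmann's theorem thus says that thin tubes about \(M\) in
\(\ell_\infty(M)\) have the homotopy type of \(M\).

These results do not decide the question for sub-Riemannian manifolds. Their
distances are geodesic and are defined by smooth data, but already in the
Heisenberg group shortest paths fail to be unique at every scale. Carnot groups
themselves are covered by Hausmann's crushing
criterion~\cite[Proposition~2.2]{hausmann}, because they have dilations. A
general sub-Riemannian manifold has no such symmetries, and we have not found
this case treated in the literature.

In this paper, we show that Hausmann's theorem is false for sub-Riemannian
manifolds, and we identify two large classes in which it or its persistent form
is true. Homology is taken with integer coefficients. Our main result is the
following.

\begin{restatable}[Failure of Hausmann's theorem]{theorem}{failure}
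\label{thm:failure}
For every \(K>1\), there is a smooth sub-Riemannian structure of rank two on a
torus \(M\) with the following property. For all sufficiently small \(r>0\),
there are at least \(\log(1/r)\) maps \(S^2\to\VR{M}{r}\) whose classes in
\(H_2(\VR{M}{Kr})\) are linearly independent. In particular, \(\VR{M}{r}\) is
not homotopy equivalent to \(M\) for any sufficiently small \(r\).
\end{restatable}

Because the classes persist over a whole range of scales, they are also present
in every accurate sample of \(M\).

\begin{restatable}[Failure of Latschev's theorem]{corollary}{samples}
\label{cor:samples}
Let \(M\) be given by \cref{thm:failure} with \(K=3\). If \(r\) is sufficiently
small and \(Y\) is any metric space with \(d_{\mathrm{GH}}(Y,M)<r/4\), then
\(\pi_2(\VR{Y}{r})\neq0\) at some basepoint. Hence \(\VR{Y}{r}\not\simeq M\).
\end{restatable}

\medskip
\paragraph{\textbf{Short loops and winding numbers.}}

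Virk showed that a geodesic circle with a suitable neighborhood can create a
two-dimensional class in the Vietoris--Rips filtration~\cite{virkfootprints}.
The class is the difference of two fillings of the circle, one by a single large
triangle and one by many small triangles. We produce such classes at all small
scales of one smooth structure.

The horizontal curves in our example are lifts of plane curves, as in
Montgomery's construction of abnormal minimizers~\cite{montgomery}. A lift
closes up only if certain one-forms have zero integral along the plane curve.
We mark many small discs inside a circle and choose polynomial forms that
approximate differences of angle forms about these discs. A short plane loop
with a closed lift must then wind equally around all the marked discs that it
misses. There are so many discs that the six edges of a tetrahedron always miss
one of them. The common winding number is therefore a cocycle on the
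Vietoris--Rips complex, and it distinguishes the two fillings. Since the forms
are polynomial, infinitely many rescaled copies of this configuration fit into
one smooth bracket-generating distribution.

\medskip

The example has large step. In step two, which includes every contact
structure, Hausmann's theorem holds without change.

\begin{restatable}[Manifolds of step two]{theorem}{steptwo}
\label{thm:step-two}
Let \(M\) be a closed sub-Riemannian manifold of step at most two. There is
\(r_0>0\) such that \(\VR{M}{r}\simeq M\) for \(0<r\le r_0\). Moreover, the
inclusion \(\VR{M}{r}\to\VR{M}{s}\) is a homotopy equivalence whenever
\(0<r\le s\le r_0\).
\end{restatable}

Following Adamaszek, Adams, and Frick~\cite{aaf}, we regard a point of the
complex as a probability measure and send it to its barycenter. Their linear
homotopy requires the barycenter to be adjacent to every vertex of the simplex.
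We instead move the vertices toward the barycenter by an anisotropic dilation.
The dilation does not preserve the distribution, and we control the resulting
error by the Lipschitz estimate of Agrachev and Lee~\cite{agrachevlee}.

In higher step, the behavior in \cref{thm:failure} can occur only if the growth
vector of the distribution is not constant.

\begin{restatable}[Equiregular manifolds]{theorem}{equiregular}
\label{thm:equiregular}
Let \(M\) be a closed equiregular sub-Riemannian manifold, let \(k\ge0\), and
let \(K>1\). For all sufficiently small \(r>0\), the image of
\[
H_k(\VR{M}{r})\longrightarrow H_k(\VR{M}{Kr})
\]
is isomorphic to \(H_k(M)\).
\end{restatable}

\subsection*{Organization.}
\Cref{sec:preliminaries} gives the definitions and states the three published
results that we use. \Cref{sec:counterexample} constructs the torus and proves
\cref{thm:failure,cor:samples}. \Cref{sec:step-two} proves
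\cref{thm:step-two}. \Cref{sec:equiregular} proves \cref{thm:equiregular} and
records the cases that remain open.

\section{Vietoris--Rips Complexes and Sub-Riemannian Distances}
\label{sec:preliminaries}

All manifolds are smooth and connected, and all complexes use the strict
inequality on diameters. We identify a simplicial complex with its geometric
realization.

\begin{definition}[Sub-Riemannian manifolds]
A \emph{sub-Riemannian structure} on \(M\) is a smooth subbundle
\(\Delta\subset TM\) with a smooth inner product, such that the iterated Lie
brackets of sections of \(\Delta\) span every tangent space. A Lipschitz curve
is \emph{horizontal} if it is tangent to \(\Delta\) almost everywhere. The
distance \(d(p,p')\) is the infimum of the lengths of horizontal curves from
\(p\) to \(p'\).

Let \(\Delta^j_p\) be the span at \(p\) of the brackets of length at most \(j\).
The structure has \emph{step at most two} if \(\Delta^2_p=T_pM\) for all \(p\).
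It is \emph{equiregular} if, for each \(j\), the dimension of \(\Delta^j_p\) is
independent of \(p\).
\end{definition}

On a closed manifold, \(d\) induces the manifold topology and the infimum is
attained~\cite[Chapter~3]{abb}. We extend the inner product to a Riemannian
metric on \(M\) and denote its distance by \(\rho\). Thus \(\rho\le d\).
Complexes are formed with \(d\) unless another metric is displayed.

\begin{definition}[Metric thickenings]
The \emph{metric thickening} \(\VRm{X}{r}\) is the set of finitely supported
probability measures on \(X\) whose support has diameter less than \(r\), with
the \(1\)-Wasserstein metric~\cite{aaf}. Barycentric coordinates define a
continuous bijection \(\VR{X}{r}\to\VRm{X}{r}\).
\end{definition}

The following three results are used only in
\cref{sec:step-two,sec:equiregular}.

\begin{theorem}[Gillespie's comparison theorem {\cite{gillespie}}]
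\label{thm:gillespie}
For every metric space \(X\) and every \(r>0\), the map
\(\VR{X}{r}\to\VRm{X}{r}\) is a weak homotopy equivalence.
\end{theorem}

\begin{theorem}[The Agrachev--Lee estimate {\cite{agrachevlee}}]
\label{thm:agrachev-lee}
If \(M\) is closed and has step at most two, then \(d^2\) is locally Lipschitz
in charts on all of \(M\times M\). Hence there is \(\Lambda>0\) such that
\[
|d(p,p')^2-d(p,p'')^2|\le\Lambda\,\rho(p',p'')\qquad(p,p',p''\in M).
\]
\end{theorem}

See also \cite[Theorem~5.11]{figallirifford} and \cite[Corollary~12.14]{abb}.
For the third result, recall that a \emph{correspondence} between metric spaces
\(X\) and \(Y\) is a subset of \(X\times Y\) projecting onto both factors. Its
\emph{distortion} is the supremum of \(|d_X(x,x')-d_Y(y,y')|\) over its pairs
\((x,y)\) and \((x',y')\).

\begin{theorem}[Uniform approximation by Carnot groups]
\label{thm:tangent}
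Let \(M\) be closed and equiregular, and let \(R,\varepsilon>0\). For all
sufficiently small \(r\) and every \(c\in M\), the closed ball \(B(c,Rr)\) with
the metric \(d/r\) has a correspondence of distortion less than \(\varepsilon\)
with the closed ball of radius \(R\) about the identity in a Carnot group. The
bound on \(r\) is independent of \(c\).
\end{theorem}

This is the uniform form of the tangent cone theorem of Mitchell and
Bella\"iche~\cite{mitchell,bellaiche}. For the uniformity, see
\cite[Section~1.4]{gromov} and \cite[Section~2.2]{jean}. We also use the
following standard observation~\cite{cdso}.

\begin{lemma}[Factoring through a nearby space]
\label{lem:factor}
Suppose that \(X\) and \(Y\) have a correspondence of distortion less than
\(\varepsilon\). For every \(a>0\), the inclusion
\(\VR{X}{a}\to\VR{X}{a+2\varepsilon}\) is homotopic to a map that factors
through \(\VR{Y}{a+\varepsilon}\).
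\end{lemma}

\begin{proof}
Choose maps \(f:X\to Y\) and \(g:Y\to X\) whose graphs lie in the
correspondence. If \(d_X(x,x')<a\), then \(d_Y(fx,fx')<a+\varepsilon\). Both
\(d_X(gfx,gfx')\) and \(d_X(x,gfx')\) are then less than \(a+2\varepsilon\).
Thus \(gf\) is contiguous to the inclusion.
\end{proof}

\section{A Rank-Two Counterexample on a Torus}
\label{sec:counterexample}

We first choose polynomial one-forms in the plane that detect differences of
winding numbers; see \cref{subsec:forms}. Rescaled copies of these forms define
the distribution in \cref{subsec:distribution}. Each copy gives a cocycle,
constructed in \cref{subsec:cocycles}, and \cref{subsec:spheres} provides the
spheres on which these cocycles are evaluated.

Throughout this section, fix \(K>1\) and set
\[
L:=36K,\qquad R:=2L+1.
\]
We use coordinates \((u,v)\) on \(\R^2\). Let \(B_R\) be the open disc of radius
\(R\) about the origin, and let \(S\) be the counterclockwise unit circle.

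\subsection{Marked discs and polynomial forms}
\label{subsec:forms}

For small \(h>0\), let \(o_0,\dots,o_N\) be the points of \(h\Z^2\) of norm at
most \(1/2\). Let \(D_i\) be the closed disc of radius \(h/4\) about \(o_i\).
These \emph{marked discs} lie inside \(S\), and any two are at distance at least
\(h/2\). A curve meeting all of them has length at least \(Nh/2\), and \(N\) has
order \(h^{-2}\). We may therefore fix \(h\) so that
\begin{equation}
\label{eq:miss}
\text{every plane curve of length at most \(2L\) misses some marked disc.}
\end{equation}

\begin{lemma}[Polynomial winding forms]
\label{lem:forms}
There are real polynomials \(P_0=0,P_1,\dots,P_N\) in \((u,v)\) with the
following properties.
\begin{enumerate}
\item \(\oint_S P_i\,du=0\) for every \(i\).
\item If a closed curve \(\gamma\subset B_R\) has length at most \(L\) and
misses \(D_i\) and \(D_j\), then
\[
\left|\oint_\gamma(P_i-P_j)\,du-\bigl(\wind(\gamma,o_i)-\wind(\gamma,o_j)\bigr)\right|<\frac12.
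\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\eta_i\) be a smooth one-form on \(\R^2\) that equals \(1/2\pi\) times the
angle form about \(o_i\) outside \(D_i\). Put \(\theta_0=0\). For \(i\ge1\),
choose a polynomial one-form \(\theta_i\) within \(\varepsilon\) of
\(\eta_i-\eta_0\), uniformly on \(B_R\).

Since \(\oint_S(\eta_i-\eta_0)=0\), we have
\(|\oint_S\theta_i|\le2\pi\varepsilon\). Also \(\oint_Sv\,du=-\pi\). After adding
a multiple of \(v\,du\) with coefficient at most \(2\varepsilon\) in absolute
value, we may assume that \(\oint_S\theta_i=0\) and that the uniform error is at
most \((1+2R)\varepsilon\).

Integrating the coefficient of \(dv\) with respect to \(v\), write
\(\theta_i=P_i\,du+dQ_i\) with \(P_i,Q_i\) polynomials. Then (1) holds. The
expression in (2) is at most \(2(1+2R)\varepsilon L\), which is less than
\(1/2\) for small \(\varepsilon\).
\end{proof}

\subsection{The distribution}
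\label{subsec:distribution}

Let \(q\ge1\) bound the degrees of the \(P_i\). Choose a smooth function
\(\chi\) supported in \((-1,1)\) and equal to \(1\) on \([-1/2,1/2]\). For
\(m\ge1\) and \(1\le i\le N\), set
\[
a_m:=\frac1m,\qquad r_m:=e^{-\sqrt m},\qquad
\chi_m(u):=\chi\bigl(8m^2(u-a_m)\bigr),\qquad e_i:=2(q+i).
\]
The supports of the \(\chi_m\) are disjoint and lie in \((0,\pi)\), so we regard
the \(\chi_m\) as functions on \(\R/2\pi\Z\). Define
\begin{equation}
\label{eq:A}
A_i(u,v):=v^{e_i}+\sum_{m\ge1}\chi_m(u)\,r_m^{q+1}\,
P_i\!\left(\frac{u-a_m}{r_m},\frac{v}{r_m}\right).
\end{equation}
Let \(M:=(\R/2\pi\Z)^{N+2}\), with coordinates \((u,w,y_1,\dots,y_N)\), and put
\(v:=\sin w\). Let \(\Delta\) be spanned by
\[
X:=\partial_u+\sum_{i=1}^NA_i(u,\sin w)\,\partial_{y_i}
\qquad\text{and}\qquad W:=\partial_w.
\]
Thus a curve is horizontal if and only if \(dy_i=A_i\,du\) along it for every
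\(i\). Choose a Riemannian metric on the \((u,w)\)-torus that equals
\(du^2+dv^2\) where \(|w|<1\). We give \(\Delta\) the pullback of this metric.

\begin{lemma}[Smoothness and the bracket condition]
\label{lem:smooth}
The distribution \(\Delta\) is smooth and bracket generating.
\end{lemma}

\begin{proof}
The \(m\)-th summand of \eqref{eq:A} is \(\chi_m(u)\) times a polynomial in
\((u-a_m,v)\) of degree at most \(q\), with coefficients \(O(r_m)\). The
\(j\)-th derivative of \(\chi_m\) is \(O(m^{2j})\), and
\(\sum_mm^{2j}r_m<\infty\) for every \(j\). Hence the series converges with all
derivatives for \(|v|\le1\), and \(\Delta\) is smooth. For fixed \(u\), the
function \(A_i\) is a monic polynomial in \(v\) of degree \(e_i\).

For \(j\ge1\), we have
\[
(\operatorname{ad}W)^jX=\sum_{i=1}^N\partial_w^j\bigl[A_i(u,\sin w)\bigr]\,\partial_{y_i}.
\]
Suppose that these fields do not span the \(y\)-directions at some point. Then,
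for some \(u\) and some nonzero \(\lambda\in\R^N\), the analytic function
\(w\mapsto\sum_i\lambda_iA_i(u,\sin w)\) has all its derivatives of positive
order equal to zero at one point. It is therefore constant. This is impossible,
because the degrees \(e_i\) are positive and distinct.
\end{proof}

Define the rescaled projection and its domain by
\[
\pi_m(u,w,y):=\left(\frac{u-a_m}{r_m},\frac{\sin w}{r_m}\right),
\qquad
U_m:=\{|w|<1\}\cap\pi_m^{-1}(B_R),
\]
where \(u\) is taken in \((-\pi,\pi]\). For large \(m\), we have \(\chi_m=1\) on
\(U_m\), so these sets are pairwise disjoint. On the closure of \(U_m\), the map
\(\pi_m\) multiplies the length of every horizontal curve by \(1/r_m\).

\begin{proposition}[Short closed horizontal curves]
\label{prop:loops}
The following statements hold for all sufficiently large \(m\).
\begin{enumerate}
\item If \(\gamma\subset U_m\) is a closed horizontal curve of length at most
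\(Lr_m\), then \(\pi_m\gamma\) has the same winding number about \(o_i\) for all
marked discs \(D_i\) that it misses.
\item There is a closed horizontal curve \(\Gamma_m\subset U_m\) that projects
bijectively onto \(S\), has length \(2\pi r_m\), and is null-homotopic in \(M\).
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a horizontal curve in \(U_m\) whose projection \(\widehat\gamma\) is
closed and has length at most \(L\). By \eqref{eq:A}, the total change of
\(y_i\) along it is
\begin{equation}
\label{eq:holonomy}
r_m^{q+2}\oint_{\widehat\gamma}P_i\,du
+r_m^{e_i+1}\oint_{\widehat\gamma}v^{e_i}\,du.
\end{equation}
Both integrals are bounded independently of \(m\) and \(\widehat\gamma\).

If the horizontal curve is closed, then \eqref{eq:holonomy} lies in \(2\pi\Z\),
so it vanishes for large \(m\). Since \(e_i\ge q+2\), it follows that
\[
\left|\oint_{\widehat\gamma}P_i\,du\right|\le r_mR^{e_i}L<\frac14
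\qquad(1\le i\le N)
\]
for large \(m\). By \cref{lem:forms}(2), any two of the winding numbers in (1)
differ by less than \(1\). They are integers, so they are equal.

For (2), take a horizontal lift of \(S\). The first integral in
\eqref{eq:holonomy} vanishes by \cref{lem:forms}(1), and the second vanishes
because \(e_i\) is even. Hence the lift closes up even in the universal cover
\(\R^{N+2}\).
\end{proof}

\subsection{Winding cocycles}
\label{subsec:cocycles}

Let \(r>0\) be so small that the statements of \cref{subsec:distribution} apply
to every index in
\[
I(r):=\{m:\ r/6\le r_m\le r/3\}.
\]
The condition on \(m\) is \(\log(3/r)\le\sqrt m\le\log(6/r)\). Thus
\begin{equation}
\label{eq:count}
|I(r)|\ge(\log2)\log(18/r^2)-1\ge\log(1/r)
\end{equation}
for small \(r\). For each \(m\in I(r)\), divide \(\Gamma_m\) into three closed
arcs of length \(2\pi r_m/3<r\).

We now represent each edge \(\{p,p'\}\) of \(\VR{M}{Kr}\) by a horizontal curve
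from \(p\) to \(p'\). If both points lie on one of the arcs just chosen, we use
the subarc between them. Otherwise we use a shortest horizontal curve. Reversing
the edge reverses the curve. Every chosen curve has length less than
\(Kr\), and \(Kr\le Lr_m/6\) for each \(m\in I(r)\).

Every chosen curve also has length at most \(2d(p,p')\). Indeed, the projection
of a subarc is at most \(\pi/2\) times as long as its chord. A competing curve
that stays in \(U_m\) has length at least \(r_m\) times that of the chord, and
one that leaves \(U_m\) is longer than \(2r_m\).

An oriented triangle \(\tau\) of \(\VR{M}{Kr}\) now determines a closed
horizontal curve \(\gamma_\tau\) of length less than \(Lr_m\). If
\(\gamma_\tau\subset U_m\), choose a marked disc \(D_i\) missed by
\(\pi_m\gamma_\tau\) and set
\[
\omega_m(\tau):=\wind(\pi_m\gamma_\tau,o_i).
\]
Such a disc exists by \eqref{eq:miss}, and the value is independent of the
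choice by \cref{prop:loops}(1). If \(\gamma_\tau\not\subset U_m\), set
\(\omega_m(\tau):=0\).

\begin{lemma}[The cocycle identity]
\label{lem:cocycle}
For each \(m\in I(r)\), the cochain \(\omega_m\) is an integral \(2\)-cocycle on
\(\VR{M}{Kr}\).
\end{lemma}

\begin{proof}
Consider a tetrahedron, and let \(T\) be the union of the curves representing its
six edges. Their total length is less than \(Lr_m\).

\emph{Case 1: \(T\subset U_m\).}
A single curve of length less than \(2Lr_m\) traverses \(T\). By
\eqref{eq:miss}, the set \(\pi_m(T)\) misses some \(D_i\). The values of
\(\omega_m\) on all four faces can then be computed by integrating the angle
form about \(o_i\). In their alternating sum, each edge occurs once in each
direction, so the sum is zero.

\emph{Case 2: \(T\not\subset U_m\).}
We show that \(\omega_m\) vanishes on every face \(\tau\). We may assume that
\(\gamma_\tau\subset U_m\). A path in \(T\) of length less than \(Lr_m\) joins
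\(\gamma_\tau\) to the boundary of \(U_m\). Hence \(\pi_m\gamma_\tau\) contains a
point of norm greater than \(R-L=L+1\). The whole loop lies in the disc of radius
\(L\) about that point, and this disc misses all the marked discs. Thus
\(\omega_m(\tau)=0\).
\end{proof}

\subsection{Short circles give essential spheres}
\label{subsec:spheres}

It remains to fill each \(\Gamma_m\) in two ways and to evaluate the cocycles on
the resulting sphere.

\failure*

\begin{proof}
Let \(M\) be as above, and fix \(m\in I(r)\). By \cref{prop:loops}(2), the curve
\(\Gamma_m\) bounds a continuous disc in \(M\). Triangulate the domain of this
disc so that the three division points of \(\Gamma_m\) are images of boundary
vertices. Choose the triangulation so fine that the image of each triangle has
\(d\)-diameter less than \(hr/200\). The images of the vertices define a
simplicial map from the disc to \(\VR{M}{r}\). Its boundary is a polygon
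inscribed in \(\Gamma_m\).

Every cocycle \(\omega_{m'}\) with \(m'\in I(r)\) vanishes on the triangles of
this disc. Indeed, the loop of such a triangle has length less than
\(6hr/200<hr_{m'}/4\). A plane loop of length less than \(h/4\) that misses
\(D_i\) has winding number zero about \(o_i\).

We fill the same polygon by a second disc. It consists of the triangle
\(\tau_m\) spanned by the three division points, together with one fan of
triangles for each arc. The vertices of a fan all lie on its arc, and the arcs
have length less than \(r\). Hence this disc also maps to \(\VR{M}{r}\).

The loop of a fan triangle stays on one arc, so it has winding number zero about
every \(o_i\). The loop of \(\tau_m\) is \(\Gamma_m\), so
\(\omega_m(\tau_m)=1\). If \(m'\neq m\), then \(\omega_{m'}\) vanishes on the
second disc, because \(\Gamma_m\) is disjoint from \(U_{m'}\).

Gluing the two discs gives a map \(\Sigma_m:S^2\to\VR{M}{r}\) such that
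\[
\langle\omega_{m'},[\Sigma_m]\rangle=
\begin{cases}
1,&m'=m,\\
0,&m'\neq m,
\end{cases}
\qquad(m,m'\in I(r)).
\]
By \cref{lem:cocycle}, the classes \([\Sigma_m]\) are linearly independent in
\(H_2(\VR{M}{Kr})\). The count follows from \eqref{eq:count}. In particular,
\(\pi_2(\VR{M}{r})\neq0\), whereas the torus \(M\) is aspherical.
\end{proof}

\samples*

\begin{proof}
There is a correspondence between \(M\) and \(Y\) of distortion less than
\(r/2\). By \cref{lem:factor}, the inclusion \(\VR{M}{r/2}\to\VR{M}{3r/2}\)
factors up to homotopy through \(\VR{Y}{r}\). This inclusion is nonzero on
\(\pi_2\) by \cref{thm:failure}.
\end{proof}

\begin{remark}[The closed convention]
The complex defined by the inequality \(\operatorname{diam}\le r\) lies between
\(\VR{M}{r}\) and \(\VR{M}{Kr}\). It therefore contains the same independent
spherical classes, and Hausmann's theorem fails in that convention too.
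\end{remark}

\section{Manifolds of Step Two}
\label{sec:step-two}

In this section, \(M\) is closed and has step at most two. We deform
\(\VRm{M}{r}\) onto the Dirac masses. In \cref{subsec:barycenters}, we show that
the support of a measure lies in a thin box about its barycenter. In
\cref{subsec:dilations}, we show that dilating this box keeps the diameter of the
support below \(r\). The letter \(C\) denotes positive constants that depend only
on \(M\) and its metrics and may change from line to line.

\subsection{Charts centered at barycenters}
\label{subsec:barycenters}

For \(c\in M\), use the Riemannian exponential map as a chart on a ball of radius
\(\varepsilon_0\) in
\[
T_cM=\Delta_c\oplus\Delta_c^\perp.
\]
Write its points as \(p=(x,z)\), so that \(|p|=\rho(c,p)\). If \(\varepsilon_0\)
is small, the horizontal vectors at \(p\) are the vectors \((\xi,A_c(p)\xi)\)
with \(\xi\in\Delta_c\). Here \(A_c(p):\Delta_c\to\Delta_c^\perp\) is linear and
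\(A_c(0)=0\). Let \(F_c(p,\xi)\) be the length of this vector.

By compactness, we can choose \(\varepsilon_0\) independently of \(c\) so that
the first two derivatives of \(A_c\) are bounded by \(C\) and
\begin{equation}
\label{eq:chart}
\tfrac12|\xi|\le F_c(p,\xi)\le2|\xi|,\qquad
F_c(p',\xi)\le(1+C|p-p'|)F_c(p,\xi),\qquad
\rho(p,p')\le2|p-p'|.
\end{equation}
For \(0\le t\le1\), define the \emph{dilation} about \(c\) by
\[
\delta^c_t(x,z):=(tx,t^2z).
\]
It depends continuously on \(t\), on \(c\), and on the point.

\begin{lemma}[Supports lie in thin boxes]
\label{lem:box}
For all sufficiently small \(r\), each \(\mu\in\VRm{M}{r}\) has a unique
minimizer \(b(\mu)\) of \(c\mapsto\int\rho(c,p)^2\,d\mu(p)\), and the map \(b\) is
continuous. In the chart at \(b(\mu)\), every horizontal curve of length less
than \(r\) that starts in \(\supp\mu\) satisfies
\begin{equation}
\label{eq:box}
|x|\le3r,\qquad|z|\le Cr^2.
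\end{equation}
\end{lemma}

\begin{proof}
The point \(b(\mu)\) is the Riemannian center of mass~\cite{karcher}; we recall
the argument. The function is less than \(r^2\) at each point of \(\supp\mu\).
Hence a minimizer is within \(\rho\)-distance \(r\) of some point of the support,
and within \(2r\) of all of them. For small \(r\), the function is strictly
convex on the \(\rho\)-ball of radius \(2r\) about a point of the support, and
this ball is convex. So the minimizer is unique. Continuity of \(b\) follows from
uniqueness and compactness of \(M\).

Put \(c=b(\mu)\). The gradient of the function vanishes at \(c\), which says that
\(\mu\) has mean zero in the chart at \(c\). A curve as in the statement
satisfies \(|p|\le3r\). Thus \(|\dot z|=|A_c(p)\dot x|\le Cr|\dot x|\), and \(z\)
varies by at most \(Cr^2\) along the curve. Any two points of \(\supp\mu\) are
joined by such a curve. Their \(z\)-coordinates therefore differ by at most
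\(Cr^2\) and have mean zero, which gives \eqref{eq:box}.
\end{proof}

\subsection{Dilations preserve the diameter bound}
\label{subsec:dilations}

The dilate of a horizontal curve need not be horizontal. We compare it with the
horizontal curve that has the same initial point and the same \(x\)-component.
The error has order \((1-t)r^3\), while the gain in squared length has order
\((1-t)r^2\).

\begin{proposition}[Dilating a simplex]
\label{prop:dilation}
For all sufficiently small \(r\), the following holds. If
\(\mu\in\VRm{M}{r}\), \(c=b(\mu)\), and \(p,p'\in\supp\mu\), then
\[
d(\delta^c_tp,\delta^c_tp')<r\qquad(0\le t\le1).
\]
\end{proposition}

\begin{proof}
Write \(A=A_c\) and \(F=F_c\). Let \((x,z):[0,1]\to M\) be a horizontal curve
from \(p\) to \(p'\) of length \(\ell<r\). It satisfies \eqref{eq:box}, and
\(\int_0^1|\dot x|\le2r\).

At a fixed point \((x,z)\) of the curve, consider
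\[
E(t):=A(tx,t^2z)-tA(x,z).
\]
We have \(E(0)=E(1)=0\) and \(|E''(t)|\le C(|x|^2+|z|)\le Cr^2\). Therefore
\begin{equation}
\label{eq:E}
|E(t)|\le C(1-t)r^2.
\end{equation}

Fix \(t\), and let \(\zeta\) solve
\[
\dot\zeta=A(tx,\zeta)\,t\dot x,\qquad\zeta(0)=t^2z(0).
\]
Then \((tx,\zeta)\) is a horizontal curve starting at \(\delta^c_tp\). Since
\(\dot z=A(x,z)\dot x\), we have
\[
\dot\zeta-t^2\dot z
=t\bigl(A(tx,\zeta)-A(tx,t^2z)\bigr)\dot x+tE(t)\dot x.
\]
Gr\"onwall's inequality and \eqref{eq:E} give
\begin{equation}
\label{eq:gronwall}
|\zeta-t^2z|\le C(1-t)r^3.
\end{equation}
In particular, for small \(r\) the solution stays in the chart and is defined on
all of \([0,1]\).

By \eqref{eq:box} and \eqref{eq:gronwall}, we have
\(|(tx,\zeta)-(x,z)|\le C(1-t)r\). Hence \eqref{eq:chart} bounds the length of
the new curve by
\[
t\int_0^1F((tx,\zeta),\dot x)\le t\bigl(1+C(1-t)r\bigr)\ell\le\frac{1+t}2\,\ell,
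\]
provided that \(Cr\le1/2\). Its endpoint is within \(\rho\)-distance
\(C(1-t)r^3\) of \(\delta^c_tp'\), again by \eqref{eq:gronwall}. Now
\cref{thm:agrachev-lee} yields
\[
d(\delta^c_tp,\delta^c_tp')^2
\le\left(\frac{1+t}2\right)^2\ell^2+\Lambda C(1-t)r^3
<\frac{1+t}2\,r^2+\frac{1-t}2\,r^2=r^2,
\]
provided that \(\Lambda Cr\le1/2\).
\end{proof}

\steptwo*

\begin{proof}
Choose \(r_0<\varepsilon_0/4\) so that \cref{lem:box,prop:dilation} hold for
\(r\le r_0\). By \cref{prop:dilation}, the formula
\[
\Phi(\mu,t):=\bigl(\delta_t^{b(\mu)}\bigr)_*\mu
\]
defines a map \(\VRm{M}{r}\times[0,1]\to\VRm{M}{r}\).

To check continuity, recall that on a compact metric space Wasserstein
convergence is weak convergence. Let \(f:M\to\R\) be continuous. The function
\((t,c,p)\mapsto f(\delta^c_tp)\) is continuous on the closed set where
\(\rho(c,p)\le\varepsilon_0/2\). Extend it continuously to the compact space
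\([0,1]\times M\times M\). Uniform continuity of the extension and continuity of
\(b\) show that \(\int f\,d\Phi(\mu,t)\) is continuous in \((\mu,t)\).

We have \(\Phi(\mu,1)=\mu\), while \(\Phi(\mu,0)\) is the Dirac mass at
\(b(\mu)\). The barycenter of the Dirac mass at \(p\) is \(p\). Thus
\(b:\VRm{M}{r}\to M\) is a homotopy equivalence. By \cref{thm:gillespie} and
Whitehead's theorem, so is the composite \(\VR{M}{r}\to M\). These composites
commute with the inclusions between scales, which proves the last assertion.
\end{proof}

\section{Equiregular Manifolds}
\label{sec:equiregular}

In higher step, \(d^2\) is no longer Lipschitz, and the error
\eqref{eq:gronwall} cannot be absorbed as above. If \(M\) is equiregular, we can
still fill cycles locally at the cost of a small increase in scale. We use these
fillings to subdivide an arbitrary cycle.

\begin{lemma}[Local fillings]
\label{lem:local}
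Let \(M\) be closed and equiregular, and let \(R,\varepsilon>0\). For all
sufficiently small \(r\), every \(c\in M\), and every \(a>0\), the inclusion
\[
\VR{B(c,Rr)}{ar}\longrightarrow\VR{B(c,Rr)}{(a+2\varepsilon)r}
\]
is zero on reduced homology. The bound on \(r\) is independent of \(c\) and
\(a\).
\end{lemma}

\begin{proof}
By \cref{thm:tangent,lem:factor}, the inclusion factors up to homotopy through
\(\VR{B}{a+\varepsilon}\), where \(B\) is a ball about the identity in a Carnot
group. The latter complex is acyclic by Hausmann's crushing argument. Indeed,
the group dilations \(\delta_t:B\to B\), \(0\le t\le1\), are \(1\)-Lipschitz and
vary continuously from a constant map to the identity. The diameter inequality
is strict, so on any finite subcomplex the maps at consecutive times of a
sufficiently fine partition of \([0,1]\) are contiguous.
\end{proof}

\begin{proposition}[Halving the scale of a cycle]
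\label{prop:subdivision}
Let \(M\) be closed and equiregular, let \(k\ge0\), and let \(K>1\). For all
sufficiently small \(r\), every \(k\)-cycle of \(\VR{M}{r}\) is homologous in
\(\VR{M}{Kr}\) to a cycle of \(\VR{M}{r/2}\).
\end{proposition}

\begin{proof}
Choose \(\varepsilon>0\) with \((2k+1)\varepsilon\le\min\{1/2,K-1\}\). Let \(r\)
be small enough for \cref{lem:local} with \(R=1,\dots,k+1\). For each
\(j\)-simplex \(\sigma\) of \(\VR{M}{r}\) with \(j\le k\), choose a vertex
\(c_\sigma\) and put \(B_\sigma:=B(c_\sigma,(j+1)r)\). Then
\(\sigma\subset B_\sigma\), and \(B_\tau\subset B_\sigma\) for every face \(\tau\)
of \(\sigma\).

By induction on \(j\), we define chains
\[
\mathcal S\sigma\in C_j\bigl(\VR{B_\sigma}{(2j+1)\varepsilon r}\bigr),\qquad
\mathcal P\sigma\in C_{j+1}\bigl(\VR{B_\sigma}{r+(2j+1)\varepsilon r}\bigr),
\]
extended linearly, such that
\[
\partial\mathcal S\sigma=\mathcal S\partial\sigma,\qquad
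\partial\mathcal P\sigma=\sigma-\mathcal S\sigma-\mathcal P\partial\sigma.
\]
On vertices, let \(\mathcal S\) be the identity and let \(\mathcal P=0\). For
\(j\ge1\), the chain \(\mathcal S\partial\sigma\) is a reduced cycle on
\(B_\sigma\) at scale \((2j-1)\varepsilon r\). By \cref{lem:local}, it has a
filling \(\mathcal S\sigma\) at the required scale. Then
\(\sigma-\mathcal S\sigma-\mathcal P\partial\sigma\) is a cycle on \(B_\sigma\) at
scale \(r+(2j-1)\varepsilon r\), and the same lemma provides
\(\mathcal P\sigma\).

If \(\alpha\) is a \(k\)-cycle, then \(\mathcal S\alpha\) is a cycle at scale
\(r/2\), and \(\alpha-\mathcal S\alpha=\partial\mathcal P\alpha\) at scale \(Kr\).
\end{proof}

\equiregular*

\begin{proof}
The identity \((M,\rho)\to(M,d)\) is uniformly continuous, and \(\rho\le d\).
Hence there is \(0<s\le r\) such that
\[
\VR{M,\rho}{s}\subset\VR{M}{r}\subset\VR{M}{Kr}\subset\VR{M,\rho}{Kr}.
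\]
For small \(r\), \cref{thm:step-two} applied to the Riemannian metric shows that
the composite inclusion is a homotopy equivalence between two complexes of the
homotopy type of \(M\). Thus \(H_k(\VR{M,\rho}{s})\cong H_k(M)\) injects into
\(H_k(\VR{M}{Kr})\), and its image is contained in that of \(H_k(\VR{M}{r})\).

Conversely, apply \cref{prop:subdivision} at the scales \(r,r/2,r/4,\dots\).
Every \(k\)-cycle of \(\VR{M}{r}\) is then homologous in \(\VR{M}{Kr}\) to a cycle
of \(\VR{M}{2^{-j}r}\), for any \(j\). Once \(2^{-j}r\le s\), this complex lies in
\(\VR{M,\rho}{s}\). The two images therefore coincide.
\end{proof}

We end with the limits of these results. Comparing
\cref{thm:failure,thm:equiregular} shows that the distributions of
\cref{sec:counterexample} are not equiregular, and that equiregularity cannot be
removed from \cref{thm:equiregular} for any value of \(K\). We do not know
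whether an equiregular manifold of step at least three satisfies
\(\VR{M}{r}\simeq M\) at every small scale. Our construction also leaves open the
real-analytic case, since it uses cutoff functions, and the least step in which a
counterexample exists. By \cref{thm:step-two}, that step is at least three.

\begin{thebibliography}{99}

\bibitem{aaf}
M.~Adamaszek, H.~Adams, and F.~Frick, \emph{Metric reconstruction via optimal
transport}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 597--619.

\bibitem{abb}
A.~Agrachev, D.~Barilari, and U.~Boscain, \emph{A comprehensive introduction to
sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{agrachevlee}
A.~Agrachev and P.~Lee, \emph{Optimal transportation under nonholonomic
constraints}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6019--6047.

\bibitem{bellaiche}
A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry},
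Sub-Riemannian geometry, Progr. Math., vol.~144, Birkh\"auser, 1996, pp.~1--78.

\bibitem{cdso}
F.~Chazal, V.~de~Silva, and S.~Oudot, \emph{Persistence stability for geometric
complexes}, Geom. Dedicata \textbf{173} (2014), 193--214.

\bibitem{figallirifford}
A.~Figalli and L.~Rifford, \emph{Mass transportation on sub-Riemannian
manifolds}, Geom. Funct. Anal. \textbf{20} (2010), 124--159.

\bibitem{gillespie}
P.~Gillespie, \emph{Vietoris thickenings and complexes are weakly homotopy
equivalent}, J. Appl. Comput. Topol. \textbf{8} (2024), 35--53.

\bibitem{gromov}
M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen from within},
Sub-Riemannian geometry, Progr. Math., vol.~144, Birkh\"auser, 1996,
pp.~79--323.

\bibitem{hausmann}
J.-C.~Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory
for metric spaces}, Prospects in topology, Ann. of Math. Stud., vol.~138,
Princeton University Press, 1995, pp.~175--188.

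\bibitem{jean}
F.~Jean, \emph{Control of nonholonomic systems: from sub-Riemannian geometry to
motion planning}, Springer, 2014.

\bibitem{karcher}
H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure
Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{komendarczyk}
R.~Komendarczyk, \emph{Homotopy stability and Vietoris--Rips reconstruction for
spaces with centers}, arXiv:2612.46767.

\bibitem{kmt}
R.~Komendarczyk, S.~Majhi, and W.~Tran, \emph{Topological stability and
Latschev-type reconstruction theorems for spaces of curvature bounded above},
preprint.

\bibitem{latschev}
J.~Latschev, \emph{Vietoris--Rips complexes of metric spaces near a closed
Riemannian manifold}, Arch. Math. (Basel) \textbf{77} (2001), 522--528.

\bibitem{lmo}
S.~Lim, F.~M\'emoli, and O.~B. Okutan, \emph{Vietoris--Rips persistent homology,
injective metric spaces, and the filling radius}, Algebr. Geom. Topol.
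\textbf{24} (2024), 1019--1100.

\bibitem{memoliwang}
F.~M\'emoli and Q.~Wang, \emph{Critical diameters and Vietoris--Rips
filtrations}, arXiv:2609.33009.

\bibitem{mitchell}
J.~Mitchell, \emph{On Carnot--Carath\'eodory metrics}, J. Differential Geom.
\textbf{21} (1985), 35--45.

\bibitem{montgomery}
R.~Montgomery, \emph{Abnormal minimizers}, SIAM J. Control Optim. \textbf{32}
(1994), 1605--1620.

\bibitem{virknerves}
\v{Z}.~Virk, \emph{Rips complexes as nerves and a functorial Dowker-nerve
diagram}, Mediterr. J. Math. \textbf{18} (2021), Paper No.~58.

\bibitem{virkfootprints}
\v{Z}.~Virk, \emph{Footprints of geodesics in persistent homology}, Mediterr. J.
Math. \textbf{19} (2022), Paper No.~160.

\end{thebibliography}

\end{document}
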